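# The k-core of a random graph with an arbitrary degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Luczak found the size of the $k$-core of a random graph whose degrees converge in distribution and in mean, under further moment conditions. We determine it for the uniform simple graph with an arbitrary degree sequence, outside the tangent case that they also exclude. Vertices of very large degree change the formula. We also replace their exponential moment condition for an empty core by a second moment condition with a best possible constant.

## 1. Known results

Fix $k\ge2$. Let $d=(d_1,\dots,d_n)$ have sum $2m$, and let $\mathcal G$ be the set of simple graphs on $[n]$ with these degrees. Call $d$ *graphical* if $\mathcal G\neq\emptyset$. Let $G$ be uniform on $\mathcal G$, and let $G^*$ be the configuration multigraph. Write $v_k$ and $e_k$ for the numbers of vertices and edges of the $k$-core.

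Janson and Luczak [1] assume:

**(JL)** The empirical degree distribution converges to the law of a random variable $D$, and $2m/n\to\lambda=\mathbb ED\in(0,\infty)$.

Let $D_p$ be the $p$-thinning of $D$, and put $h(p)=\mathbb E[D_p;D_p\ge k]$ and $h_1(p)=\mathbb P(D_p\ge k)$. Let $\hat p$ be the largest zero of $\lambda p^2-h(p)$ in $[0,1]$. They prove the following for $G^*$.

* **(A)** If $\hat p=0$, or $\lambda p^2<h(p)$ immediately to the left of $\hat p$, then $v_k/n\to h_1(\hat p)$ and $e_k/n\to\lambda\hat p^2/2$ in probability.
* **(B)** If $\hat p=0$, $k\ge3$ and $\sum e^{\alpha d_i}=O(n)$ for some $\alpha>0$, then the core is empty with high probability (whp).

For $G$ they also require $\sum d_i^2=O(n)$ and $\sum d_i^3=o(n^{3/2})$. Their work extends that of Pittel, Spencer and Wormald [2]. Related results are due to Cooper, to Molloy, and to Fernholz and Ramachandran.

The strongest later results I know are these.

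* Janson [3] proved that if $m\to\infty$ and $\sum d_i^2=O(m)$, then $\liminf\mathbb P(G^*\text{ is simple})>0$. This removes the third moment condition.
* Bollobás and Riordan [4] showed that (JL) implies $\mathbb P(G^*\text{ is simple})=e^{-o(n)}$. With exponential concentration, this gives (A) for $G$ under (JL) alone. I regard that case as known.
* Janson and Luczak [5] obtained Gaussian fluctuations and the critical window under exponential moment assumptions. Riordan [6] treated inhomogeneous graphs with independent edges.
* For the *giant component*, Joos, Perarnau, Rautenbach and Reed [7] gave an existence criterion for essentially arbitrary degree sequences.

I know of no theorem on the $k$-core for arbitrary degree sequences, and no version of (B) under a second moment condition. This account is from memory, as I could not search the literature.

## 2. New results

### Bounded average degree

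Let $B=\{u:d_u>n^{1/4}\}$ be the set of *hubs*, and let $A=[n]\setminus B$. Given $y>0$ and $\beta\in\mathbb R^B$, put $w_u=e^{\beta_u}$. Each $a\in A$ independently chooses a set $S_a\subseteq B$ of size at most $d_a$, with

$$
\mathbb P(S_a=S)=\frac1{Z_{d_a}}\,\frac{y^{d_a-|S|}}{(d_a-|S|)!}\prod_{u\in S}w_u ,
$$

where $Z_r=Z_r(y,\beta)$ is the normalising constant. Put $X_a=|S_a|$ and $J_a=d_a-X_a$. These model the numbers of neighbours of $a$ in $B$ and in $A$.

Choose $(y,\beta)$ to solve

$$
y^2=1+\sum_{a\in A}\mathbb EJ_a,\qquad
\beta_u+\sum_{v\in B\setminus\{u\}}\frac{w_uw_v}{1+w_uw_v}+\sum_{a\in A}\mathbb P(u\in S_a)=d_u\quad(u\in B).\tag{1}
$$

By Lemma 6 there is exactly one solution, the saddle point of an explicit concave–convex function. The terms $1$ and $\beta_u$ ensure that it exists even for extremal degree sequences.

Let $J_a(p)$ be the $p$-thinning of $J_a$, and put $\mu=\frac1n\sum_a\mathbb EJ_a\le 2m/n$. Define

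$$
\begin{aligned}
\varphi(p)&=\mu p^2-\frac1n\sum_{a\in A}\mathbb E[J_a(p);\,X_a+J_a(p)\ge k],\\
\mathsf v(p)&=\frac1n\sum_{a\in A}\mathbb P(X_a+J_a(p)\ge k),\\
\mathsf e(p)&=\frac mn-\frac\mu2(1-p^2)-\frac1n\sum_{a\in A}\mathbb E[X_a;\,X_a+J_a(p)<k].
\end{aligned}
$$

Increasing $J_a(p)$ by one changes each integrand by at most $k$, so all three functions are $(k+2)\mu$-Lipschitz. The functions $\mathsf v$ and $\mathsf e$ are nondecreasing, and $\varphi(0)=0\le\varphi(1)$. For $\varepsilon>0$, with $p$ ranging over $[0,1]$, set

$$
p^+=\max\{p:\varphi(p)\le\varepsilon\},\qquad p^-=\max\bigl(\{0\}\cup\{p:\varphi(p)\le-\varepsilon\}\bigr).
$$

**Theorem 1.** Fix $L,\varepsilon>0$. For all sufficiently large $n$ and **every** graphical $d$ with $m\le Ln$, with probability at least $1-e^{-n^{0.9}}$,

$$
\mathsf v(p^-)-\varepsilon\le \frac{v_k(G)}n\le\mathsf v(p^+)+\varepsilon,\qquad
\mathsf e(p^-)-\varepsilon\le \frac{e_k(G)}n\le\mathsf e(p^+)+\varepsilon .
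$$

**Corollary 2.** Suppose that $m=O(n)$ and that $\varphi,\mathsf v,\mathsf e$ converge uniformly to $\varphi_\infty,\mathsf v_\infty,\mathsf e_\infty$. (By Arzelà–Ascoli, this always holds along a subsequence.) Let $p_*$ be the largest zero of $\varphi_\infty$. Suppose that $p_*=0$, or that $\varphi_\infty$ takes negative values arbitrarily close to $p_*$, or that $\mu\to0$. Then, in probability,

$$v_k(G)/n\to\mathsf v_\infty(p_*),\qquad e_k(G)/n\to\mathsf e_\infty(p_*).$$

Under (JL), the three limit functions are $\lambda p^2-h(p)$, $h_1(p)$ and $\lambda p^2/2$, so (A) for $G$ is a special case.

Section 8 solves (1) in examples outside (JL).

### Unbounded average degree

**Theorem 3.** For every graphical $d$ with $m\ge1$,

$$
\mathbb E\bigl|v_k(G)-\#\{i:d_i\ge k\}\bigr|\le\frac{8k^2n^2}m,\qquad
\mathbb E\Bigl|e_k(G)-m+\sum_{i:\,d_i<k}d_i\Bigr|\le\frac{8k^3n^2}m .
$$

Both errors are $o(n)$ when $m/n\to\infty$. Thus, passing to subsequences, Theorems 1 and 3 cover all degree sequences.

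### Empty cores

Order the degrees so that $d_1\ge d_2\ge\cdots$. With $Y_i\sim\mathrm{Bin}(d_i,p)$, put

$$
\bar H(p)=\sum_i\mathbb E[Y_i;Y_i\ge k],\qquad \rho=\sup_{0<p\le1}\frac{\bar H(p)}{2mp^2},\qquad
\lambda_k=\inf_{x>0}\frac{x}{\mathbb P(\mathrm{Po}(x)\ge k-1)}.
$$

**Theorem 4.** Let $k\ge3$, $m\to\infty$ and $\sum d_i^2=O(m)$.

* **(a)** Suppose $\limsup\rho<1$. The core of $G$ is empty whp if and only if $d_{k+1}=o(\sqrt m)$. The core of $G^*$ is empty whp if and only if $d_1=o(\sqrt m)$.
* **(b)** If $\liminf\rho>1$ and $d_1=o(\sqrt m)$, both cores are nonempty whp.
* **(c)** The hypothesis of (a) holds if (JL) holds, $\hat p=0$, and
$$\kappa:=\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{2m}\sum_{i:\,d_i>R}d_i^2<\lambda_k.$$
* **(d)** Every value $\kappa>\lambda_k$ is attained by a sequence with (JL), $\hat p=0$ and $d_1=o(\sqrt m)$ for which both cores are nonempty whp.

Uniform integrability of the squared degrees gives $\kappa=0$ and $d_1=o(\sqrt m)$. So **(B) holds with a uniformly integrable second moment in place of an exponential moment**. By (d), a bounded second moment is not enough.

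Two limitations remain. In the tangent case, Theorem 1 gives bounds rather than a limit. Theorem 4 treats only $\sum d_i^2=O(m)$ and leaves the boundary $\rho\to1$ open.

Apart from textbook results, the proofs use only the theorem of [3] stated above.

## 3. Proof of Theorem 3

Delete vertices of degree less than $k$ one at a time until the core remains. The *forward neighbours* of a deleted vertex are its neighbours still present when it is deleted. There are at most $k-1$ of them. Hence at most $(k-1)n$ edges lie outside the core, and each vertex outside the core has at most $k-1$ neighbours in it.

Let $Y$ count the edges with both ends outside the core. We claim that

$$\mathbb EY\le4k^2n^2/m.\tag{2}$$

If $m<4kn$, this follows from $Y\le kn$. Otherwise we use a switching.

Choose an oriented edge $ab$ counted by $Y$, and an oriented core edge $uv$ with $au,bv\notin G$. Given $ab$, there are at least $2(m-kn)-2kn\ge m$ choices of $uv$. Replace $ab,uv$ by $au,bv$ to obtain $G'\in\mathcal G$.

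The added edges form a matching, so every vertex of the $(k+1)$-core of $G'$ lies in the $k$-core of $G$. Thus $au$ and $bv$ are among the at most $kn$ edges outside the $(k+1)$-core of $G'$. Each $G'$ therefore arises at most $(2kn)^2$ times. This gives $2m\,\mathbb EY\le4k^2n^2$ and proves (2).

Let $U$ be the set of vertices of degree at least $k$ outside the core. Each has a neighbour outside the core, so $|U|\le2Y$. Moreover,

$$\sum_{i\in U}d_i\le(k-1)|U|+2Y\le2kY.$$

The theorem now follows from

$$v_k=\#\{i:d_i\ge k\}-|U|,\qquad m-e_k=\sum_{d_i<k}d_i+\sum_{i\in U}d_i-Y.\qquad\blacksquare$$

## 4. Repairing degrees

A graph with nearly the right degrees is close to one with exactly the right degrees. This requires no slack in the Erdős–Gallai inequalities. The proof adapts the layering argument for unit-capacity flows [8] and the rounding argument of [9].

**Lemma 5.** Let $d$ be graphical, let $F$ be a simple graph on $[n]$, and put $f=\sum_i|\deg_F i-d_i|$ and $\Lambda=1+\log_2n$. Then some $F'\in\mathcal G$ satisfies

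$$|F\triangle F'|\le f+24\Lambda\sqrt{(2m+n)f}.$$

*Proof.* **Step 1: remove the excess.** Repeatedly delete an edge at a vertex whose degree is too large. No deletion increases $\sum_i|\deg i-d_i|$. After at most $f$ deletions we have a graph $F_0$ with $\deg_{F_0}i\le d_i$ for all $i$ and total deficit at most $f$.

**Step 2: repair the matrix, ignoring symmetry.** Let $M$ be a zero-one matrix with zero diagonal whose $i$th row and column sums are at most $d_i$. Suppose $q=2m-\sum M_{uv}>0$. Form a digraph on the rows and columns. For $u\ne v$, direct an arc from row $u$ to column $v$ if $M_{uv}=0$, and in the opposite direction if $M_{uv}=1$.

Compare $M$ with the adjacency matrix of any member of $\mathcal G$. The arcs at which they differ form a flow in which each row has net outflow equal to its deficit, and each column has net inflow equal to its deficit. Hence at least $q$ arcs leave any set containing all deficient rows and no deficient column. In particular, a deficient column is reachable from a deficient row.

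Let $R_0,C_0,\dots,R_t,C_t$ be the breadth-first layers from the set $R_0$ of deficient rows, where $C_t$ is the first layer containing a deficient column. The cut bound gives $|R_i||C_i|\ge q$ for all $i\le t$.

For $i<j$ there is no arc from $R_i$ to $C_j$, so all off-diagonal entries in $R_i\times C_j$ equal one. Hence

$$\sum_{i<j}|R_i||C_j|\le2m+n.$$

Some $s\ge(t+1)/\Lambda$ of the sizes $|R_i|$ lie within a factor two of each other. For two such indices $i<j$ we have $|R_i||C_j|\ge q/2$. Thus $s(s-1)q/4\le2m+n$, and so $s\le3\sqrt{(2m+n)/q}$.

There is therefore a path of length $2t+1\le6\Lambda\sqrt{(2m+n)/q}$ from a deficient row to a deficient column. Flipping its entries increases those two line sums by one and preserves all others.

Start with the adjacency matrix of $F_0$ and repeat this operation. Since $\sum_{q\le f}q^{-1/2}\le2\sqrt f$, we reach a matrix $M$ with row and column sums exactly $d$ after at most $z=12\Lambda\sqrt{(2m+n)f}$ flips.

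**Step 3: symmetrise and round.** The weights $x_{uv}=(M_{uv}+M_{vu})/2$ have weighted degrees $d$ and differ from $F_0$ on at most $z$ pairs. The pairs of weight $1/2$ form a graph with even degrees. It has an even number of edges, because the total weight $m$ is an integer.

Round each component alternately up and down along an Euler tour. If the component has an even number of edges, all degrees are preserved. Otherwise only the degree of the starting vertex changes, by $+1$ or $-1$ as we choose.

Pair up the components with an odd number of edges. For a pair with starting vertices $u,v$, the weight $x_{uv}$ is $0$ or $1$. Flip it, and choose the two signs to compensate. The result lies in $\mathcal G$ and differs from $F_0$ on at most $2z$ pairs. $\blacksquare$

## 5. Comparison with an independent model

In Sections 5 and 6, $d$ is graphical, $m\le Ln$, and $n$ is large. All estimates are uniform in $d$.

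Maximum-entropy approximations to $G$ are known for dense degree sequences [10]. Transferring exponential bounds at a subexponential cost is the method of [4]. We construct a model to which every sparse degree sequence can be compared in this way.

Define

$$
\Phi(y,\beta)=-\frac{y^2}2+\sum_{\{u,v\}\subseteq B}\log(1+w_uw_v)+\sum_{a\in A}\log Z_{d_a}-\sum_{u\in B}d_u\beta_u .
$$

**Lemma 6.** For all $(y,\beta)$, each $J_a$ is distributed as a sum of $d_a$ independent Bernoulli variables, and $\partial_y^2\Phi\le-1$. System (1) has a unique solution. It satisfies $1\le y^2\le2m+1$ and is the saddle point of

$$\Psi=\Phi+\log y+\tfrac12\|\beta\|_2^2.$$

*Proof.* We have

$$Z_r=\prod_{u\in B}(1+w_u\partial_y)\,\frac{y^r}{r!}.$$

Since $P+wP'=we^{-y/w}(e^{y/w}P)'$, Rolle's theorem shows that each factor preserves real-rootedness. The coefficients are nonnegative, so $Z_r=\frac1{r!}\prod_{i=1}^r(y+\xi_i)$ with all $\xi_i\ge0$. Hence $\log Z_r$ is concave in $y$. For $r=d_a$ we also get

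$$\mathbb Ez^{J_a}=\prod_i\frac{yz+\xi_i}{y+\xi_i}.$$

This proves the first sentence of the lemma.

System (1) says exactly that $\nabla\Psi=0$. The function $\Phi$ is convex in $\beta$, since logarithms of sums of exponentials are convex. So $\Psi(y,\cdot)$ is strongly convex, and its unique minimiser is continuous in $y$ by the implicit function theorem.

Along this minimiser, $y\,\partial_y\Psi=1-y^2+\sum_a\mathbb EJ_a$ is nonnegative at $y=1$ and nonpositive at $y=\sqrt{2m+1}$. Thus a critical point exists in that range. Every critical point is a saddle point, and a strictly concave–convex function has at most one. $\blacksquare$

For any $(y,\beta)$, construct a random multigraph $\Gamma$, with law $Q_{y,\beta}$, as follows.

1. Join each pair $u,v\in B$ independently with probability $w_uw_v/(1+w_uw_v)$.
2. Independently, join each $a\in A$ to the members of $S_a$.
3. Give each $a\in A$ a further $J_a$ half-edges, and put $\ell=\sum_aJ_a$. Give an extra vertex $*$ one half-edge if $\ell$ is odd, and none otherwise. Match all these half-edges uniformly.

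Every member of $\mathcal G$ is a possible outcome, with $*$ isolated and $\ell$ equal to twice the number of edges inside $A$.

**Proposition 7.** Let $(y,\beta)$ solve (1), and write $Q=Q_{y,\beta}$. Then $\|\beta\|_1=O(n^{7/8}\log n)$, and every $\mathcal E\subseteq\mathcal G$ satisfies

$$\mathbb P(G\in\mathcal E)\le e^{n^{0.99}}Q(\mathcal E)+e^{-n^{0.95}}.$$

*Proof.* **Point probabilities.** There are $N(\ell)=(2\lceil\ell/2\rceil-1)!!$ matchings in step 3, where $(-1)!!=1$. A given multigraph arises from at most $\prod_aJ_a!$ of them, with equality if it is simple. So, for any parameters and any outcome $F$,

$$
\log Q_{y,\beta}(F)\le-\Phi(y,\beta)+g(y,\ell)+\sum_{u\in B}\beta_u(\deg_Fu-d_u),\tag{3}
$$

where $g(y,\ell)=\ell\log y-y^2/2-\log N(\ell)$. For $F\in\mathcal G$ this becomes

$$\log Q_{y,\beta}(F)=-\Phi(y,\beta)+g(y,\ell).\tag{4}$$

Stirling's formula gives

$$g(y,\ell)=-\tfrac12\bigl(\ell\log(\ell/y^2)-\ell+y^2\bigr)+O(\log n).$$

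The bracket is nonnegative, vanishes at $\ell=y^2$, equals $y^2$ at $\ell=0$, and has derivative $\log(\ell/y^2)$ in $\ell$. So for integers $0\le\ell\le2m$ and for $1\le y^2\le2m+1$,

$$-O(\log n)\,(1+|\ell-y^2|)\le g(y,\ell)\le O(\log n).\tag{5}$$

**The size of $\beta$.** From now on $(y,\beta)$ solves (1), and $\Phi_0=\Phi(y,\beta)$. Since $\mathcal G\ne\emptyset$ and probabilities are at most one, (4) and (5) give $\Phi_0\ge-O(n\log n)$.

Let $\beta'$ have all coordinates equal to $-\log n$. Then $Z_r(y,\beta')\le(y+1)^r$. As $|B|=O(n^{3/4})$, we get $\Psi(y,\beta')\le O(n\log n)$. The inequality $\Psi(y,\beta)\le\Psi(y,\beta')$ now gives $\|\beta\|_2^2=O(n\log n)$. Cauchy–Schwarz gives the stated bound on $\|\beta\|_1$.

**A lower bound on $|\mathcal G|$.** By (1), $\mathbb E\deg_\Gamma u=d_u-\beta_u$ for $u\in B$. Taking expectations in (3) bounds the Shannon entropy of $\Gamma$:

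$$\operatorname{Ent}(\Gamma)\ge\Phi_0+\|\beta\|_2^2-O(\log n).\tag{6}$$

Vertices of $A$ have exactly their prescribed degrees in $\Gamma$. Each hub degree is a sum of independent Bernoulli variables, so

$$
\mathbb E\sum_{u\in B}|\deg_\Gamma u-d_u|\le\|\beta\|_1+\sqrt{|B|(2m+\|\beta\|_1)}=O(n^{7/8}\log n).
$$

Condition on the $J_a$, which are at most $n^{1/4}$. For $\ell\ge4$, the expected number of loops is $O(\sum J_a^2/\ell)$, and the expected number of pairs of parallel edges is $O((\sum J_a^2/\ell)^2)$. Both are $O(\sqrt n)$, and this is trivially true for $\ell<4$ as well.

Delete the loops, the surplus parallel edges and any edge at $*$, and apply Lemma 5. This produces $\Gamma'\in\mathcal G$ by some number $t$ of edge insertions and deletions. By Jensen's inequality, $\mathbb Et=O(n^{15/16}\log^2n)$.

The variable $t$ takes $n^{O(1)}$ values. Given $\Gamma'$ and $t$, there are at most $(2(n+1)^2)^t$ possibilities for $\Gamma$. Therefore

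$$\operatorname{Ent}(\Gamma)\le\log|\mathcal G|+O(\log n)(1+\mathbb Et).$$

Together with (6), this gives

$$\log|\mathcal G|\ge\Phi_0-n^{0.95}.\tag{7}$$

**The number of edges inside $A$.** Let $\mathcal G_\ell$ consist of the members of $\mathcal G$ with a given value of $\ell$. Apply (4) and (5) with $y'=\sqrt{\ell+1}$ in place of $y$. Since $\partial_y^2\Psi\le-1$ and $\partial_y\Psi(y,\beta)=0$, we obtain

$$
\log|\mathcal G_\ell|\le\Phi(y',\beta)+O(\log n)\le\Phi_0-\tfrac12(y'-y)^2+O(\log n).
$$

If $|\ell+1-y^2|>n^{0.98}$, then $(y'-y)^2=\Omega(n^{0.96})$. By (7), all such values of $\ell$ together have probability at most $e^{-n^{0.95}}$ in $G$.

For every other $F\in\mathcal G$, (4), (5) and (7) give

$$\frac1{|\mathcal G|}\le e^{O(n^{0.98}\log n)}Q(F)\le e^{n^{0.99}}Q(F).$$

Summing over $\mathcal E$ completes the proof. $\blacksquare$

## 6. Proof of Theorem 1 and Corollary 2

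### Peeling with thresholds

Given integers $(k_a)$, the *$(k_a)$-core* of a multigraph is the largest vertex set in which every member $a$ has induced degree at least $k_a$.

The next lemma is the construction of [1] with thresholds depending on the vertex. Such variants have been used by Amini and by Lelarge to study cascades.

**Lemma 8.** Consider a configuration multigraph with degrees $(j_a)$ and $M$ edges. It can be coupled with independent uniform labels in $(0,1)$ on its half-edges, a nondecreasing process $(W(p))_{0\le p\le1}$, and a random $\tau\in(0,1]$, so that the following hold. Let $j_a(p)$ count the labels below $p$ at $a$, and put

$$H(p)=\sum_aj_a(p)\mathbf 1\{j_a(p)\ge k_a\}.$$

1. The $(k_a)$-core is $\{a:j_a(\tau)\ge k_a\}$, and it spans $H(\tau)/2$ edges.
2. $H(\tau)=W(\tau)$, and $H(p)\le W(p)$ for all $p\ge\tau$.
3. For each $p$, $W(p)/2$ lies stochastically between $\mathrm{Bin}(M,p^2)$ and $1+\mathrm{Bin}(M,p^2)$.

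*Proof.* Use the time $t=-\log p$. A half-edge with label $x$ *rings* at the exponentially distributed time $-\log x$. Call $a$ *light* when $j_a(p)<k_a$, and *heavy* otherwise.

While some light vertex has an unpaired half-edge, select one such half-edge. Pair it with the next other unpaired half-edge to ring. Let $\tau$ be the value of $p$ at which this stops, and then match the remaining half-edges uniformly. By memorylessness every partner is uniform, so the whole matching is uniform.

Up to the stopping time, the unpaired half-edges at a heavy vertex are exactly those that have not rung. When the process stops, all unpaired half-edges are at heavy vertices. Hence the heavy vertices lie in the core.

Conversely, all core vertices are initially heavy. Suppose one becomes light by the stopping time, and consider the first to do so. Every edge formed so far has an endpoint that was light earlier, so it is not a core edge. The vertex therefore still has at least $k_a$ unpaired half-edges, none of which has rung. This is a contradiction, and assertion 1 follows.

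For $p\ge\tau$, let $W(p)$ count the unpaired half-edges. This gives assertion 2. The chain $W/2$ jumps from $i\ge1$ to $i-1$ at rate $2i-1$. Continue it past the stopping time with these rates.

Compare $W/2$ with the death chain of rates $2i$ started at $M$, whose value is $\mathrm{Bin}(M,p^2)$. When the chains agree, let $W/2$ jump only together with the other chain. When $W/2$ is larger by one, let the other chain jump only together with $W/2$. The rates permit this coupling, and the difference stays in $\{0,1\}$. $\blacksquare$

### Removing the hubs

Hubs need not belong to the core. We show that their deletion can be accounted for by changing $o(n)$ thresholds.

For $T\subseteq A$, put $k_a=k-X_a$ on $A\setminus T$ and $k_a=k$ on $T\cup\{*\}$. Let $K_T$ be the $(k_a)$-core of $\Gamma[A\cup\{*\}]$, let $e(K_T)$ be the number of edges it spans, and put

$$E_T=m-\frac\ell2+e(K_T)-\sum_{a\in A\setminus(T\cup K_T)}X_a.$$

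**Lemma 9.** If $\Gamma\in\mathcal G$, there is a set $T\subseteq A$ with $|T|\le k|B|$ such that

$$|K_T|\le v_k(\Gamma)\le|K_\emptyset|+|B|,\qquad E_T-k(|B|+|T|)\le e_k(\Gamma)\le E_\emptyset.$$

*Proof.* The $k$-core lies in $B\cup K_\emptyset$, which spans exactly $E_\emptyset$ edges. This gives the upper bounds.

Fix a deletion order as in Section 3. Let $T$ consist of the vertices of $A$ that are forward neighbours of deleted hubs. Then $|T|\le k|B|$.

Suppose some vertex of $K_T$ is deleted, and let $a$ be the first. All its neighbours in $K_T$ are forward neighbours. If $a\in T$, there are at least $k$ of these. If $a\notin T$, there are at least $k-X_a$, and its $X_a$ hub neighbours are forward neighbours too. In both cases $a$ has at least $k$ forward neighbours, which is impossible. So $K_T$ lies in the $k$-core.

The set $B\cup T\cup K_T$ spans at least $E_T$ edges. Any such edge outside the core joins a deleted vertex of $B\cup T$ to one of its forward neighbours. There are at most $k(|B|+|T|)$ of these. $\blacksquare$

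### Proof of Theorem 1

Work under $Q$, and fix a deterministic $T\subseteq A$ with $|T|\le k|B|$. Conditionally on the sets $S_a$, apply Lemma 8 with the thresholds belonging to $T$. The pairs $(X_a,J_a(\cdot))$, $a\in A$, are independent. Besides $H$ and $W$, consider

$$V(p)=\#\{a:J_a(p)\ge k_a\},\qquad U(p)=\sum_{a\in A\setminus T}X_a\mathbf 1\{X_a+J_a(p)<k\}.$$

Put $\delta=\varepsilon/4$. We claim that, for some $c=c(k,L,\varepsilon)>0$, with probability at least $1-e^{-cn}$ each of the following differences is at most $\delta n$ in absolute value for all $p$:

$$
\begin{gathered}
\ell-n\mu,\qquad W(p)-n\mu p^2,\qquad H(p)-n(\mu p^2-\varphi(p)),\\
V(p)-n\mathsf v(p),\qquad U(p)-\sum_{a\in A}\mathbb E[X_a;X_a+J_a(p)<k].
\end{gathered}
$$

First fix $p$. By Lemma 6, $\sum_{a\in A}J_a(p)$ is a sum of at most $2m$ independent Bernoulli variables, and $\ell$ is the case $p=1$. The vertex $*$ has degree less than $k$, so it contributes to neither $H$ nor $V$. Each of

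$$\sum_{a\in A}J_a(p)-H(p),\qquad V(p),\qquad U(p)$$

is thus a sum of at most $n$ independent variables with values in $[0,k]$. The set $T$ changes their means by at most $k|T|=o(n)$.

Hoeffding's inequality now gives exponential bounds for all the differences at this $p$. For $W$ we use Lemma 8(3) conditionally on $\ell$. The four processes are monotone in $p$, and their approximants are uniformly Lipschitz. Applying the bounds with $\delta/2$ on a fixed, sufficiently fine grid proves the claim.

On this event, Lemma 8(2) gives $\varphi(\tau)\le2\delta$, and $\varphi(p)\ge-2\delta$ for all $p\ge\tau$. Hence $p^-\le\tau\le p^+$. Also

$$|K_T|=V(\tau),\qquad E_T=m-\ell/2+W(\tau)/2-U(\tau).$$

By monotonicity of $\mathsf v$ and $\mathsf e$,

$$
\mathsf v(p^-)-\frac\varepsilon2\le\frac{|K_T|}n\le\mathsf v(p^+)+\frac\varepsilon2,\qquad
\mathsf e(p^-)-\frac\varepsilon2\le\frac{E_T}n\le\mathsf e(p^+)+\frac\varepsilon2.\tag{8}
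$$

Although the coupling depends on $T$, the event (8) is determined by $\Gamma$. There are $e^{O(n^{3/4}\log n)}$ choices of $T$. So (8) holds for all of them with $Q$-probability at least $1-e^{-cn/2}$.

By Proposition 7, the same event holds for $G$ with probability at least $1-e^{-n^{0.9}}$. Lemma 9 and $|B|=o(n)$ complete the proof. $\blacksquare$

### Proof of Corollary 2

If $\mu\to0$, the limit functions are constant and the conclusion is immediate. Otherwise, note that $\varphi_\infty>0$ on $(p_*,1]$. Given $\eta>0$, the hypotheses imply $p_*-\eta\le p^-\le p^+\le p_*+\eta$ for small $\varepsilon$ and large $n$. Apply Theorem 1.

Under (JL) the degrees are uniformly integrable, so $\sum_{u\in B}d_u=o(n)$. By (1),

$$\sum_a\mathbb EX_a\le\sum_{u\in B}d_u+\|\beta\|_1=o(n).$$

Replacing $(X_a,J_a)$ by $(0,d_a)$ therefore changes $\varphi,\mathsf v,\mathsf e$ by $o(1)$, uniformly in $p$. This gives the stated limits. $\blacksquare$

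## 7. Proof of Theorem 4

By [3], any property that holds whp for $G^*$ also holds whp for $G$. Apply Lemma 8 to $G^*$ with all thresholds equal to $k$, so that $\mathbb EH(p)=\bar H(p)$. We follow the process down to $p$ of order $m^{-1/2}$.

The variable $H(p)$ is a function of the independent indicators that the labels are below $p$. Setting one indicator to zero lowers it by at most $k$, and changes it only if that half-edge is counted by $H(p)$. The Efron–Stein inequality gives

$$\operatorname{Var}H(p)\le k^2\bar H(p).\tag{9}$$

**(a), sufficiency.** Suppose $\rho\le1-\eta$ for a fixed $\eta\in(0,1)$, and put $p_i=(1-\eta/2)^{i/2}$. If $\tau\in(p_{i+1},p_i]$, then

$$W(p_{i+1})\le W(\tau)=H(\tau)\le H(p_i).$$

Here $\mathbb EH(p_i)\le(1-\eta)2mp_i^2$. On the other hand, $W(p_{i+1})$ dominates $2\,\mathrm{Bin}(m,p_{i+1}^2)$, which has mean $(1-\eta/2)2mp_i^2$. By (9) and Chebyshev's inequality,

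$$\mathbb P(p_{i+1}<\tau\le p_i)=O_{k,\eta}\bigl(1/(mp_i^2)\bigr).$$

Fix $x>1$, and let $I$ be the first index with $mp_I^2\le x$. Summing the geometric series gives $\mathbb P(\tau>p_I)=O(1/x)$.

If $\tau\le p_I$, every core vertex has at least three labels below $p_I$. The expected number of vertices $i\ge s$ with this property is at most

$$\sum_{i\ge s}(d_ip_I)^3\le x^{3/2}\,\frac{d_s}{\sqrt m}\cdot\frac{\sum_id_i^2}m.$$

Suppose $d_s=o(\sqrt m)$. Letting $n\to\infty$ and then $x\to\infty$ shows that whp the core lies in $\{1,\dots,s-1\}$. For $G^*$, take $s=1$. For $G$, take $s=k+1$, since a nonempty simple $k$-core has at least $k+1$ vertices.

**(a), necessity.** If $d_1\ne o(\sqrt m)$, pass to a subsequence on which $d_1^2/(4m)\to\nu\in(0,\infty)$. The $r$th factorial moment of the number of loops at vertex $1$ in $G^*$ is

$$\frac{d_1(d_1-1)\cdots(d_1-2r+1)}{2^r(2m-1)(2m-3)\cdots(2m-2r+1)}\to\nu^r.$$

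So this number converges in law to $\mathrm{Po}(\nu)$. With probability bounded away from zero there are at least $k$ such loops, and then the core is nonempty.

For $G$, suppose $d_{k+1}\ge c\sqrt m$ along a subsequence. Consider the graphs in $\mathcal G$ containing a given set of edges inside $[k+1]$, and let $uv$ be another pair in $[k+1]$.

If $uv$ is absent, choose distinct nonadjacent vertices $x\in N(u)$ and $z\in N(v)$ outside $[k+1]$. Replace $ux,vz$ by $uv,xz$. The number of choices is at least

$$(d_u-k)(d_v-k)-\sum_{x\in N(u)}(d_x+1)\ge c^2m/2,$$

because $d_u=O(\sqrt m)$ and $\sum_{x\in N(u)}d_x\le(d_u\sum_i d_i^2)^{1/2}=O(m^{3/4})$.

Each resulting graph arises at most $2m$ times. So $uv$ has conditional probability at least $c^2/(4+c^2)$. Adding the pairs one at a time shows that $[k+1]$ is a clique with probability bounded away from zero.

**(b).** Choose $p=p(n)>0$ with $\bar H(p)\ge(1+\eta)2mp^2$, where $\eta>0$ is fixed. Since $k\ge3$,

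$$\bar H(p)\le\sum_i(d_ip)^3=O(md_1p^3).$$

Hence $p=\Omega(1/d_1)$, and so $mp^2\to\infty$. By (9) and Lemma 8(3), whp $H(p)>W(p)$. In that case $\tau>p$, and $H(\tau)\ge H(p)>0$.

**(c).** We have

$$\bar H(p)=p\sum_{i:\,d_i\ge1}d_i\,\mathbb P(\mathrm{Bin}(d_i-1,p)\ge k-1).$$

For $d_i\le R$, the probability is at most $R^2p^2$. In general the binomial variable is dominated by $\mathrm{Po}(-d_i\log(1-p))$, so the probability is at most $-d_i\log(1-p)/\lambda_k$. Thus

$$
\frac{\bar H(p)}{2mp^2}\le R^2p+\frac{-\log(1-p)}{p\,\lambda_k}\cdot\frac1{2m}\sum_{d_i>R}d_i^2 .
$$

Choose $R$ large and then $p_0$ small. For large $n$, the right side is at most a constant less than $1$ on $(0,p_0]$. On $[p_0,1]$, the left side converges uniformly to $h(p)/(\lambda p^2)$ by (JL). This limit is continuous, and it is less than $1$ because $\hat p=0$.

**(d).** Take $\lfloor\kappa\sqrt n\rfloor$ vertices of degree $\lfloor n^{1/4}\rfloor$. Give all other vertices degree one, adjusting one degree for parity. Then (JL) holds with $D=1$, so $\hat p=0$, and the parameter in (c) equals $\kappa$. At $p=xn^{-1/4}$,

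$$\frac{\bar H(p)}{2mp^2}\to\frac{\kappa\,\mathbb P(\mathrm{Po}(x)\ge k-1)}x.$$

Since $\kappa>\lambda_k$, this exceeds $1$ for a suitable $x$, and (b) applies. $\blacksquare$

## 8. Two examples outside (JL)

In both examples the degrees in $A$ are bounded, with limiting law $D$ of mean $\lambda>0$.

**Hubs of degree of order $\sqrt n$.** Take $s\sim\sigma\sqrt n$ hubs of equal degree, with total degree asymptotic to $\gamma n$, where $0<\gamma<\lambda$. By the Erdős–Gallai theorem, the sequence is graphical for large $n$ if its sum is even.

By uniqueness in Lemma 6, all $w_u$ equal some $w$. Put $\theta_n=sw/(y+sw)$. Then $X_a$ is within $o(1)$ of $\mathrm{Bin}(d_a,\theta_n)$ in total variation. Since $\|\beta\|_1=o(n)$, system (1) gives

$$y^2/n=\lambda(1-\theta_n)+o(1),\qquad \gamma=\lambda\theta_n+\frac{\sigma^2w^2}{1+w^2}+o(1).$$

Eliminating $y$ and $w$ shows that $\theta_n$ tends to the unique root $\theta\in(0,1)$ of

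$$\gamma=\lambda\theta+\Bigl(\frac{1-\theta}{\lambda\theta^2}+\frac1{\sigma^2}\Bigr)^{-1}.$$

With $q=\theta+(1-\theta)p$, the limit functions are

$$\varphi_\infty(p)=\lambda p\Bigl(q-\theta-(1-\theta)\frac{h(q)}{\lambda q}\Bigr),\qquad \mathsf v_\infty(p)=h_1(q).$$

For instance, let $k=3$ and let $D$ be uniform on $\{2,3\}$. Corollary 2 gives $v_3(G)/n\to q^3/2$, where $q\in(\theta,1)$ solves $q=\theta+\frac35(1-\theta)q^2$.

As $\sigma$ increases, $\theta$ decreases strictly, and distinct values of $\theta$ give distinct values of $q$. So the limiting degree distribution and the average degree together do not determine the size of the core. In $G^*$, a half-edge is matched to a hub with limiting probability $\gamma/(\gamma+\lambda)$ for every $\sigma$. The simple graph approaches that value only as $\sigma\to\infty$.

**One hub of linear degree.** Take a single hub of degree asymptotic to $\gamma n$, where $0<\gamma<\mathbb P(D\ge1)$. Then $X_a$ is Bernoulli with parameter $d_aw/(y+d_aw)$. By (1), $w/y$ tends to the unique $z>0$ with

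$$\mathbb E\frac{Dz}{1+Dz}=\gamma.$$

This determines the three limit functions in Corollary 2. Here the number of hub neighbours is not a binomial thinning of the degree.
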